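\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Ridx}{Ridx}
\DeclareMathOperator{\Pidx}{Pidx}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\hgt}{ht}
\def\p{\partial}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\m{\mathbf m}
\def\e{\mathbf e}
\def\bu{\mathbf u}
\def\cP{\mathcal P}
\def\cR{\mathcal R}
\def\cU{\mathcal U}
\def\cV{\mathcal V}
\def\Dre{\Delta^{re}_+}
\def\Dim{\Delta^{im}_+}
\title[Riemann schemes with arbitrary exponents]{Universal differential operators and Riemann schemes with arbitrary exponents}
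\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We determine all linear ordinary differential operators on the Riemann sphere with a given generalized Riemann scheme. The singular points may be regular or unramified irregular, and nothing is assumed about the spectral type or the exponents. Such an operator exists exactly when the Fuchs relation holds and the spectral type has a decomposition into roots of Kac--Kazhdan type. These decompositions give the number of accessory parameters, and they factor every such operator into universal operators. As an application, we find the exact set of exponents for which Oshima's universal operator misses some equation, and we remove the hypothesis of local non-degeneracy from his theorem.
\end{abstract}
\maketitle

\section{Introduction}
The Gauss hypergeometric equation is determined by its six characteristic exponents, and it exists whenever they add up to $1$. Neither statement needs the exponents to be generic. In higher order the table of exponents is replaced by the generalized Riemann scheme of Oshima \cite{O1}, in which each exponent $\lambda_{j,\nu}$ at a singular point $c_j$ carries a multiplicity $m_{j,\nu}$. The tuple $\m=(m_{j,\nu})$ is the \textsl{spectral type}. The normalized operators with this scheme and no other singular point form an affine space $\cR(\lambda,\m)$, which may be empty. Our aim is to describe it for every $\m$ and every $\lambda$.

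After Katz \cite{Kz} and Crawley-Boevey \cite{CB}, one regards $\m$ as an element of a Kac--Moody root lattice, so that $(\m|\m)$ is the index of rigidity. The exponents define a linear form $\langle\lambda,\cdot\rangle$ on this lattice, and the Fuchs relation reads $\langle\lambda,\m\rangle=\frac12(\m|\m)$. The main theorem of \cite{O1}, Theorem~8.13, treats Fuchsian operators and says the following.

(a) The space $\cR(\lambda,\m)$ is non-empty for generic $\lambda$ exactly when $\m$ is a positive multiple of a positive root. There is then a \textsl{universal operator}, polynomial in $\lambda$ and in a number $\Ridx\m$ of accessory parameters. Such a type is realized by irreducible operators for generic $\lambda$ (is \textsl{irreducibly realizable}) exactly when it is indivisible or $(\m|\m)<0$.

(b) The universal operator exhausts $\cR(\lambda,\m)$ if
\begin{equation}\label{eq:cond}
 \langle\lambda,\gamma\rangle\notin\{1,2,\dots,(\m|\gamma)-1\}\qquad(\forall\gamma\in\Delta(\m)),
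\end{equation}
where $\Delta(\m)$ is a certain finite set of real roots.

(c) If $\cR(\lambda,\m)$ contains an irreducible operator which is \textsl{locally non-degenerate}, then $\m$ is irreducibly realizable and \eqref{eq:cond} holds. Local non-degeneracy means that the local monodromies have the smallest centralizers that the scheme allows.

For special exponents $\cR(\lambda,\m)$ can be larger than the universal family, and it can be non-empty when $\m$ is not a multiple of a root. In \cite[\S16.5]{O1} Oshima asks for which exponents the first phenomenon occurs, and whether it occurs for every type that is neither fundamental nor simply reducible. In \cite[Remark~8.15]{O1} he suggests that local non-degeneracy is superfluous in (c).

We answer these questions by computing $\cR(\lambda,\m)$ in all cases, and we allow unramified irregular singular points throughout. Consider the decompositions
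\begin{equation}\label{eq:link}
 \m=a_1\gamma_1+\cdots+a_k\gamma_k+\beta,\qquad
 \langle\lambda,\gamma_i\rangle=a_i+\sum_{l<i}a_l(\gamma_l|\gamma_i)\quad(1\le i\le k),
\end{equation}
where the $a_i$ are positive integers, the $\gamma_i$ are positive real roots, and $\beta$ is zero or a positive imaginary root. Assume the Fuchs relation. Our main result, Theorem~\ref{thm:main}, says that $\cR(\lambda,\m)$ is non-empty if and only if such a decomposition exists, and that
\begin{equation}
 \dim\cR(\lambda,\m)=\max\Ridx\beta,\qquad \cR(\lambda,\m)=\cU_\beta\cdot P_k\cdots P_1.
\end{equation}
In the second formula the decomposition is any one attaining the maximum, $\cU_\beta$ is the universal family of type $\beta$, and $P_i$ is the universal operator of type $a_i\gamma_i$. In the Fuchsian case the existence criterion is equivalent to the Kac--Kazhdan criterion \cite{KK} for the composition factors of a Verma module.

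We also prove that \eqref{eq:cond} is necessary as well as sufficient in (b) for irreducibly realizable types (Theorem~\ref{thm:complete}), and that (c) holds without local non-degeneracy (Theorem~\ref{thm:irr}).

The root system for unramified irregular operators is due to Hiroe \cite{H1}, who showed that, under genericity assumptions, the spectral type of an irreducible operator is a root. He solved the additive Deligne--Simpson problem for systems of this kind in \cite{H2}, and Oshima \cite{O2} obtained the rigid scalar operators by confluence. We construct the universal operator for every root (Theorem~\ref{thm:univ}).

The closest work on special parameters is that of Rains \cite[\S9]{R1}, \cite[\S16.3]{R2}. He gives a recursive algorithm for the dimensions of Hom spaces between line bundles on noncommutative rational surfaces. These are spaces of difference or differential operators, and ramified singularities are included. We do not use his theory, but our Proposition~\ref{prop:red} and Theorem~\ref{thm:fund} should be regarded as concrete counterparts of the reduction step and the terminal case of his algorithm. What we add is the non-recursive answer \eqref{eq:link}, the factorization, the polynomial universal operator, and the solution of Oshima's problems. The form of \eqref{eq:link} was suggested by the resemblance between the fractional calculus of \cite{O1} and the construction of singular vectors by complex powers \cite{MFF}.

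In \S\ref{sec:RS} we set up Riemann schemes and roots, and we enlarge $\cR(\lambda,\m)$ to a space that depends on an ordering of the exponents. In \S\ref{sec:red} we show that simple reflections act on the enlarged spaces for all values of the exponents. In \S\ref{sec:exist} we treat the types that cannot be reduced and construct the universal model. The main results are proved in \S\ref{sec:special}, and \S\ref{sec:ex} contains examples. Numbered references to \cite{O1} follow its arXiv version.

\section{Generalized Riemann schemes and a Kac--Moody root system}\label{sec:RS}
\subsection{Riemann schemes}
Fix distinct points $c_1,\dots,c_p\in\C$ with $p\ge0$, and put $c_0=\infty$, $\p=\frac d{dx}$ and $f=\prod_{j=1}^p(x-c_j)$. At $c_j$ we use the coordinate $z=x-c_j$, or $z=1/x$ if $j=0$, and we put $\theta=z\frac d{dz}$.

For each $j$ fix a finite non-empty set $B_j$ of \textsl{branches}, and mutually distinct elements $\varphi_b\in z^{-1}\C[z^{-1}]$ for $b\in B_j$. Let $\kappa(b,b')$ be the order of the pole of $\varphi_b-\varphi_{b'}$, with $\kappa(b,b)=0$. This is an ultrametric on $B_j$. Fix also integers $n_b\ge1$. The pairs $y=(b,\nu)$ with $b\in B_j$ and $1\le\nu\le n_b$ are the \textsl{positions} at $c_j$. In the \textsl{Fuchsian case} each $B_j$ has one element and $\varphi_b=0$.

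For an array $\m=(m_y)$ of integers indexed by all positions, put $m_b=\sum_\nu m_{b,\nu}$. Let $L$ be the lattice of arrays for which $\sum_{b\in B_j}m_b$ is independent of $j$. This number is $\ord\m$. A \textsl{tuple} is a non-zero element of $L$ with non-negative entries. It is \textsl{monotone} if $m_{b,1}\ge m_{b,2}\ge\cdots$ for all $b$.

For $y=(b,\nu)$ with $b\in B_j$, and for a complex array $\lambda=(\lambda_y)$, put
\begin{equation}
\begin{gathered}
 N_b(\m)=-\sum_{b'\in B_j}\kappa(b,b')m_{b'}-\delta_{j,0}(p-1)\ord\m,\qquad w_y(\m)=m_y+N_b(\m),\\
 (\m|\m')=\sum_yw_y(\m)m'_y,\qquad (\lambda*\m)_y=\lambda_y+w_y(\m),\\
 \langle\lambda,\m\rangle=\ord\m-\sum_y\lambda_ym_y,\qquad F(\lambda,\m)=\langle\lambda,\m\rangle-\tfrac12(\m|\m).
\end{gathered}
\end{equation}
These formulas also make sense on $L\otimes\C$. The form $(\ |\ )$ is symmetric, every linear form on $L\otimes\C$ equals $\langle\lambda,\cdot\rangle$ for some $\lambda$, and
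\begin{equation}\label{eq:cocycle}
\begin{split}
 \langle\lambda*\m,\m'\rangle&=\langle\lambda,\m'\rangle-(\m|\m'),\\
 F(\lambda,\m+\m')&=F(\lambda,\m)+F(\lambda*\m,\m').
\end{split}
\end{equation}
The equation $F(\lambda,\m)=0$ is the \textsl{Fuchs relation}. For $\m\ne0$ it defines a hyperplane $H_\m$ in the space of exponents.

An operator $P\in\C[x,f^{-1}][\p]$ has at each branch an expansion
\begin{equation}\label{eq:exp}
 e^{-\varphi_b}Pe^{\varphi_b}=\sum_{k\gg-\infty}z^kp_{b,k}(\theta),\qquad p_{b,k}\in\C[t].
\end{equation}

\begin{defn}[Riemann scheme]\label{def:R}
Let $\m$ be a tuple of order $n$. We denote by $\cR(\lambda,\m)$ the set of $P\in\C[x,f^{-1}][\p]$ with leading term $f^n\p^n$ such that, for every branch $b$, we have $p_{b,k}=0$ for $k<N_b(\m)$, and $p_{b,N_b(\m)+\ell}$ is divisible by
\[
 h_{b,\ell}(t)=\prod_{\nu=1}^{n_b}\ \prod_{0\le i<m_{b,\nu}-\ell}(t-\lambda_{b,\nu}-i)\qquad(\ell=0,1,2,\dots).
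\]
\end{defn}

In the Fuchsian case this is \cite[Definition~6.3]{O1}, and $\langle\lambda,\cdot\rangle$ is $-(\Lambda(\lambda)|\cdot)$ in the notation of that paper. In general, when the $\lambda_{b,\nu}$ of a branch are distinct modulo $\Z$, the condition prescribes formal solutions $e^{\varphi_b}z^{\lambda_{b,\nu}+i}(1+O(z))$ for $0\le i<m_{b,\nu}$, as in \cite{H1}. The set $\cR(\lambda,\m)$ does not change if the pairs $(\lambda_{b,\nu},m_{b,\nu})$ of a branch are permuted. So we may always take $\m$ monotone.

\subsection{Roots}
The set $\Pi\subset L$ of \textsl{simple roots} consists of two kinds of elements.
\begin{itemize}
\item For $1\le r<n_b$, the \textsl{leg root} $\alpha_{b,r}$ has entry $-1$ at $(b,r)$ and entry $1$ at $(b,r+1)$.
\item For $\mathbf b=(b_0,\dots,b_p)\in B_0\times\cdots\times B_p$, the root $\alpha_{\mathbf b}$ has entry $1$ at each $(b_j,1)$. In the Fuchsian case there is only one, and we call it $\alpha_0$.
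\end{itemize}
All other entries are zero. We have $(\alpha_{\mathbf b}|\alpha_{\mathbf b'})=2-\sum_{j:\,b_j\ne b'_j}(1+\kappa(b_j,b'_j))$. The Gram matrix of $\Pi$ is thus a symmetric generalized Cartan matrix, and its root lattice maps to $L$ compatibly with the forms \cite{H1}. In the Fuchsian case this map is an isomorphism.

Let $W$ be the group generated by the reflections $s_\alpha\m=\m-(\m|\alpha)\alpha$ for $\alpha\in\Pi$. Put
\begin{gather*}
 L_+=\Bigl\{\m\in L\,;\,\sum_{\nu>r}m_{b,\nu}\ge0\text{ for all }b\text{ and }0\le r<n_b\Bigr\},\\
 \hgt\m=\ord\m+\sum_{b,\nu}(\nu-1)m_{b,\nu}.
\end{gather*}
The simple roots lie in $L_+$ and have height $1$. The height is positive on $L_+\setminus\{0\}$, and only finitely many elements of $L_+$ have a given height. We define
\begin{gather*}
 K=\{\m\in L_+\setminus\{0\}\,;\,(\m|\alpha)\le0\ \ (\forall\alpha\in\Pi)\},\\
 \Dre=W\Pi\cap L_+,\qquad \Dim=WK,\qquad \overline\Delta_+=\Dim\cup\Z_{>0}\Dre.
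\end{gather*}

We use the following facts (cf.\ \cite[Chapters~3 and 5]{Kc}). The set $\Dre$ is the image of the set of positive real roots, and $s_\alpha$ permutes $\Dre\setminus\{\alpha\}$. If $\gamma\in\Dre\setminus\Pi$, then $(\gamma|\alpha)>0$ for some $\alpha\in\Pi$. For $\m\in K$ and $w\in W$, the difference $w\m-\m$ is a sum of simple roots. Conversely, an element of minimal height in a non-zero orbit contained in $L_+$ lies in $K$. Hence
\begin{equation}\label{eq:imcone}
 \Dim=\{\m\in L\setminus\{0\}\,;\,W\m\subset L_+\}.
\end{equation}
This set contains the images of the positive imaginary roots, and in the Fuchsian case it consists of them.

The elements of $K$ are monotone tuples, and $(\m|\m)\le0$ on $\Dim$. The elements of $\Dim$, and the elements of $\Dre$ of positive order, are tuples, because they stay in $L_+$ when the entries of a branch are permuted.

Put $\Pidx\m=1-\frac12(\m|\m)$. For $\m\in\overline\Delta_+\cup\{0\}$ we put, as in \cite{O1},
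\[
 \Ridx\m=\begin{cases}0&(\m\notin\Dim),\\ \gcd\m&(\m\in\Dim,\ (\m|\m)=0),\\ \Pidx\m&((\m|\m)<0).\end{cases}
\]
This function is $W$-invariant on $\Dim$, and $\Ridx\m\ge\Pidx\m$ on $\overline\Delta_+$. We call $\m\in\overline\Delta_+$ \textsl{reduced} if $\gcd\m=1$ or $(\m|\m)<0$. In that case $\Ridx\m=\Pidx\m$.

\begin{lem}\label{lem:string}
Let $\alpha\in\Pi$ and $\beta\in(\Dre\setminus\{\alpha\})\cup\Dim$. Let $t$ be an integer strictly between $0$ and $d=(\beta|\alpha)$. Then $\beta-t\alpha\in\Dim$ and
\[
 \Pidx(\beta-t\alpha)=\Pidx\beta+t(d-t),\qquad \Ridx(\beta-t\alpha)\ge\Ridx\beta.
\]
\end{lem}
\begin{proof}
The formula for $\Pidx$ is a direct calculation. If $\beta\in\Dim$, then $\beta-t\alpha$ has negative norm and is a convex combination of $\beta$ and $s_\alpha\beta$, so \eqref{eq:imcone} applies. If $\beta$ is real, lift it to a positive real root. The $\alpha$-string through the lift is unbroken and consists of positive roots \cite[Proposition~5.1]{Kc}. Its member over $\beta-t\alpha$ has norm at most $0$, so it is imaginary.

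The last inequality needs proof only when $(\beta|\beta)=0$. Then $\gcd\beta$ divides $d$, so $\gcd\beta\le|d|\le1+t(d-t)$.
\end{proof}

\subsection{Ordered Riemann schemes}
Let $\mathcal D$ be the ring of formal series $\sum_{k\gg-\infty}z^kp_k(\theta)$ with polynomials $p_k$. Let $A$ be the subring of series with $p_k=0$ for $k<0$. A series in $A$ whose $p_0$ is a non-zero constant is a unit of $A$.

For $\lambda,\mu\in\C^{n_b}$ with $\mu-\lambda\in\Z^{n_b}$, consider the rational functions
\begin{equation}\label{eq:G}
 G_{r,k}(t)=\prod_{\nu=1}^r\frac{\Gamma(t-\lambda_\nu+1)}{\Gamma(t+k-\mu_\nu+1)}\qquad(0\le r\le n_b,\ k\in\Z).
\end{equation}
A series satisfies the \textsl{condition of level $r$} if $p_k\in\C[t]\,G_{r,k}$ for all $k$. Let $J(\lambda,\mu,N)$ be the space of series that satisfy the conditions of all levels and have $p_k=0$ for $k<N$.

Since $z^{k'}p'(\theta)\,z^kp(\theta)=z^{k+k'}p'(\theta+k)p(\theta)$, we have
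\begin{align}
 J(\mu,\rho,N')\,J(\lambda,\mu,N)&\subset J(\lambda,\rho,N+N'),\label{eq:J1}\\
 z^{\sigma'}J(\lambda,\mu,N)z^{-\sigma}&=J(\lambda+\sigma,\mu+\sigma',N+\sigma'-\sigma)\quad(\sigma'-\sigma\in\Z).\label{eq:J2}
\end{align}
If $\mu=\lambda$ and $k\ge0$, then $1/G_{r,k}$ is a polynomial. Hence $A\subset J(\lambda,\lambda,0)$, and \emph{every $J(\lambda,\mu,N)$ is stable under left and right multiplication by $A$.}

\begin{defn}
Let $\m\in L$ be arbitrary, and put $n=\ord\m$ and $\mu=\lambda*\m$. We denote by $\cP(\lambda,\m)$ the set of $P\in\C[x,f^{-1}][\p]$ with leading term $f^n\p^n$ such that \eqref{eq:exp} lies in $J(\lambda_b,\mu_b,N_b(\m))$ for every $b$. Here $\lambda_b=(\lambda_{b,\nu})_\nu$. The set is empty if $n<0$.
\end{defn}

This is an affine space of finite dimension, since the poles of $P$ are bounded. We have $\cP(\lambda,0)=\{1\}$, and \eqref{eq:J1} gives
\begin{equation}\label{eq:prod}
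 \cP(\lambda*\m,\m')\cdot\cP(\lambda,\m)\subset\cP(\lambda,\m+\m').
\end{equation}
Put $k=N_b(\m)+\ell$. The $\nu$-th factor of \eqref{eq:G} is the $\nu$-th factor of $h_{b,\ell}$ if $m_{b,\nu}\ge\ell$, and it is the reciprocal of a polynomial otherwise. Therefore, for a tuple $\m$,
\begin{equation}\label{eq:RP}
 \cR(\lambda,\m)\subset\cP(\lambda,\m),\quad\text{with equality if $\m$ is monotone.}
\end{equation}

\begin{lem}\label{lem:eff}
If $P\in\cP(\lambda,\m)$, then the exponential factors of $P$ at $c_j$ are the $e^{\varphi_b}$ with multiplicities $m_b$, and $p_{b,N_b(\m)}$ has degree $m_b$. Moreover $\m\in L_+$.
\end{lem}
\begin{proof}
Over the field of formal Puiseux series at $c_j$, the operator $P$ is the product of a function of order $-\delta_{j,0}(p-1)n$ and $n$ factors $\theta-\psi_i$ \cite[Chapter~3]{PS}. Extend $\kappa$ to polar parts of Puiseux series, and identify $b\in B_j$ with $\theta(\varphi_b)$. The lowest term of \eqref{eq:exp} occurs at
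\[
 k=-\sum_i\kappa(b,\psi_i)-\delta_{j,0}(p-1)n,
\]
and its polynomial has degree $\#\{i\,;\,\kappa(b,\psi_i)=0\}$.

Consider the signed measure $\rho=\sum_bm_b[b]-\sum_i[\psi_i]$ on polar parts. Its total mass is zero. The condition $k\ge N_b(\m)$ says that $\int\kappa(b,\cdot)\,d\rho\ge0$ for all $b\in B_j$.

Suppose $\rho\ne0$, and work in the finite ultrametric space $\operatorname{supp}\rho$. A ball of non-negative mass with more than one point has a maximal proper sub-ball of non-negative mass. Descending from the whole space, we reach a point $b$ such that every ball around it has non-negative mass. Then $\rho(b)>0$, so $b\in B_j$, and
\[
 \int\kappa(b,\cdot)\,d\rho=-\int_0^\infty\rho\bigl(\{\kappa(b,\cdot)\le r\}\bigr)\,dr<0.
\]
This is a contradiction. So $\rho=0$, which proves the first assertions.

The condition of level $r$ at $k=N_b(\m)$ now gives $\sum_{\nu\le r}m_{b,\nu}\le m_b$ by comparing degrees. Hence $\m\in L_+$.
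\end{proof}

\section{Reduction for arbitrary exponents}\label{sec:red}
\subsection{Crossed schemes}
We first see when the condition of one level follows from those of the two neighbouring levels.

\begin{lem}\label{lem:level}
Let $k\in\Z$ and $\mu_i-\lambda_i\in\Z$, and put $g_i=\Gamma(t-\lambda_i+1)/\Gamma(t+k-\mu_i+1)$ for $i=1,2$. Then $\C[t]\cap\C[t]g_1g_2\subset\C[t]g_1$, unless $\lambda_1-\lambda_2\in\Z_{<0}$ and $\mu_1-\mu_2\in\Z_{>0}$.
\end{lem}
\begin{proof}
Let $\chi$ be the characteristic function of $\Z_{\ge0}$. The order of $g_i$ at $t$ is $\chi(t-\lambda_i)-\chi(t+k-\mu_i)$. The inclusion can fail only if, at some point $t$, the order of $g_1$ is $1$ and that of $g_2$ is $-1$. Then $t-\lambda_1$ and $t+k-\mu_2$ lie in $\Z_{\ge0}$, while $t-\lambda_2$ and $t+k-\mu_1$ lie in $\Z_{<0}$. This is the excluded case.
\end{proof}

For $\alpha\in\Pi$, the \textsl{values} of $(\lambda,\m)$ at $\alpha$ are the numbers
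\[
 a=\langle\lambda,\alpha\rangle,\qquad a'=\langle\lambda*\m,\alpha\rangle=a-(\m|\alpha).
\]
We say that $(\lambda,\m)$ is \textsl{$\alpha$-crossed} if they are integers and $a<0<a'$. This never happens when $(\m|\alpha)\ge0$.

\begin{prop}\label{prop:red}
Let $\sigma\in\{0,a\}$ and $\sigma'\in\{0,a'\}$ satisfy $\sigma'-\sigma\in\Z$. Put
\[
 \lambda'=\lambda*\sigma\alpha,\qquad \m'=\m+(\sigma'-\sigma)\alpha,
\]
so that the values of $(\lambda',\m')$ at $\alpha$ are $a-2\sigma$ and $a'-2\sigma'$.

If $(\lambda',\m')$ is not $\alpha$-crossed, there is an injective affine map $\cP(\lambda,\m)\to\cP(\lambda',\m')$. It is bijective if $(\lambda,\m)$ is not $\alpha$-crossed either. For fixed $\sigma'-\sigma$, it is given by a formula that is polynomial in $\lambda$ and $\sigma$.
\end{prop}

To prove this we construct affine spaces $\cP^\alpha$ with
\begin{equation}\label{eq:scheme}
 \cP(\lambda,\m)\hookrightarrow\cP^\alpha(\lambda,\m)\simeq\cP^\alpha(\lambda',\m')\hookleftarrow\cP(\lambda',\m'),
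\end{equation}
where each injection is onto unless its pair is $\alpha$-crossed. Put $\mu=\lambda*\m$, and note that $\lambda'*\m'=\mu*\sigma'\alpha$.

\subsection{Transpositions}
Let $\alpha=\alpha_{b,r}$. Then $a=\lambda_{b,r}-\lambda_{b,r+1}$ and $a'=\mu_{b,r}-\mu_{b,r+1}$. Define $\cP^\alpha$ by dropping the condition of level $r$ at the branch $b$. Lemma~\ref{lem:level}, applied to $p_{b,k}/G_{r-1,k}$, shows that nothing is lost unless the pair is $\alpha$-crossed.

The passage to $(\lambda',\m')$ interchanges $\lambda_{b,r}$ and $\lambda_{b,r+1}$ if $\sigma\ne0$. It interchanges $\mu_{b,r}$ and $\mu_{b,r+1}$ if $\sigma'\ne0$. This affects only the level $r$. So $\cP^\alpha(\lambda,\m)=\cP^\alpha(\lambda',\m')$, which proves \eqref{eq:scheme} for leg roots.

\subsection{Euler transformations}
Let $\alpha=\alpha_{\mathbf b}$. We use the algebraic Euler transformation of \cite{O1}, but we never pass to a reduced representative. Regard the $\varphi_{b_j}$ as rational functions of $x$, and put
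\[
 g_\lambda=\exp\Bigl(\sum_{j=0}^p\varphi_{b_j}\Bigr)\prod_{j=1}^p(x-c_j)^{\lambda_{b_j,1}},\qquad Q=g_\mu^{-1}Pg_\lambda\in\C[x,f^{-1}][\p].
\]
Put $\tau_j(\lambda)=\lambda_{b_j,1}$ for $j\ge1$ and $\tau_0(\lambda)=-\sum_{j\ge1}\lambda_{b_j,1}$. For $b\in B_j$ put
\begin{gather*}
 \psi_b=\varphi_b-\varphi_{b_j},\qquad Q_b=e^{-\psi_b}Qe^{\psi_b},\\
 \tilde\lambda_b=\lambda_b-\tau_j(\lambda),\qquad\tilde\mu_b=\mu_b-\tau_j(\mu),\qquad\tilde N_b=N_b(\m)-\tau_j(\mu)+\tau_j(\lambda).
\end{gather*}
By \eqref{eq:J2} and the stability under $A$, the local conditions on $P$ become $Q_b\in J(\tilde\lambda_b,\tilde\mu_b,\tilde N_b)$. The leading term of $Q$ has to be
\begin{equation}\label{eq:lead}
 \prod_{j=1}^p(x-c_j)^{n-\tau_j(\mu)+\tau_j(\lambda)}\,\p^n.
\end{equation}
For $j\ge1$ we have $\tilde\lambda_{b_j,1}=\tilde\mu_{b_j,1}=0$. So the conditions of levels $0$ and $1$ at $b_j$ say exactly that $Q$ has no pole at $c_j$. Thus $Q$ lies in the Weyl algebra $\C[x][\p]$.

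We rewrite the conditions in the localization $\C[x][\p^{\pm1}]=\bigoplus_{k\in\Z}\C[x]\p^k$. Put $\epsilon_0=-1$ and $\epsilon_j=1$ for $j\ge1$, so that $\p=\epsilon_jz^{-\epsilon_j}\theta$ at $c_j$. For each $j$, an element of the localization is a finite sum $\sum_k\p^{-\epsilon_jk}q_{j,k}(\theta)$ with polynomials $q_{j,k}$. If it lies in the Weyl algebra and equals $\sum_kz^kp_k(\theta)$, then
\[
 q_{j,k}=p_k\,\frac{\Gamma(t+k+1)}{\Gamma(t+1)}\quad(j\ge1),\qquad
 q_{0,k}=(-1)^kp_k\,\frac{\Gamma(t)}{\Gamma(t+k)}.
\]
Introduce the extra entries $\tilde\lambda_{b_0,0}=\tilde\mu_{b_0,0}=1$. Put $\nu_0=0$ and $\nu_j=2$ for $j\ge1$. The conditions at the branch $b_j$ now read
\begin{equation}\label{eq:q}
\begin{gathered}
 q_{j,k}=0\quad(k<\tilde N_{b_j}),\\
 q_{j,k}\in\C[t]\prod_{\nu=\nu_j}^r\frac{\Gamma(t-\tilde\lambda_{b_j,\nu}+1)}{\Gamma(t+k-\tilde\mu_{b_j,\nu}+1)}\quad(\nu_j\le r\le n_{b_j}).
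\end{gathered}
\end{equation}
For an element of the localization, the condition with $j=r=0$ says exactly that it lies in the Weyl algebra.

For $b\in B_j$ put $e_b=\kappa(b,b_j)+\epsilon_j$. If $b\ne b_j$, then $\p+\frac{d\psi_b}{dx}$ is $z^{-e_b}$ times a unit of $A$. So $Q\mapsto Q_b\in\mathcal D$ extends to the localization.

Define $\cP^\alpha(\lambda,\m)$ as the set of $Q\in\C[x][\p^{\pm1}]$ with leading term \eqref{eq:lead} that satisfy
\begin{itemize}
\item the conditions \eqref{eq:q}, except the divisibility with $j=r=0$;
\item $Q_b\in J(\tilde\lambda_b,\tilde\mu_b,\tilde N_b)$ for all branches $b$ other than $b_0,\dots,b_p$.
\end{itemize}
We have $\tilde\lambda_{b_0,0}-\tilde\lambda_{b_0,1}=a$ and $\tilde\mu_{b_0,0}-\tilde\mu_{b_0,1}=a'$. So Lemma~\ref{lem:level} recovers the dropped condition unless $(\lambda,\m)$ is $\alpha$-crossed.

It remains to find the isomorphism in \eqref{eq:scheme}. Let $\Ad(\p^\sigma)$ be the automorphism $\p\mapsto\p$, $x\mapsto x+\sigma\p^{-1}$ of the localization, and put
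\[
 T(Q)=\p^{\sigma'-\sigma}\Ad(\p^\sigma)Q.
\]
We claim that $T$ changes the data of the conditions at each branch by
\begin{equation}\label{eq:shift}
 (\tilde\lambda_b,\tilde\mu_b,\tilde N_b)\mapsto\bigl(\tilde\lambda_b-e_b\sigma,\ \tilde\mu_b-e_b\sigma',\ \tilde N_b-e_b(\sigma'-\sigma)\bigr).
\end{equation}
For $b=b_j$ this follows from $\Ad(\p^\sigma)\theta=\theta+\epsilon_j\sigma$.

For another branch, write $\p+\frac{d\psi_b}{dx}=cz^{-e_b}u$ with $c\in\C^\times$ and $u\in1+zA$. For $\sigma\in\Z_{\ge0}$ its $\sigma$-th power is $c^\sigma z^{-e_b\sigma}u_\sigma$. Here $u_\sigma$ is a product of $\sigma$ copies of $u$, with $\theta$ shifted by the successive multiples of $-e_b$. The coefficients of $u_\sigma$ are therefore polynomials in $\theta$ and $\sigma$, and this defines $u_\sigma\in1+zA$ for all $\sigma\in\C$. The identity
\[
 \bigl(\Ad(\p^\sigma)Q\bigr)_b=z^{-e_b\sigma}u_\sigma\,Q_b\,u_\sigma^{-1}z^{e_b\sigma}
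\]
holds for $\sigma\in\Z_{\ge0}$. Both sides are coefficientwise polynomial in $\sigma$, so it holds for all $\sigma$. Now \eqref{eq:shift} follows from \eqref{eq:J2} and the stability under $A$.

On the other hand, the definitions show that the data of $(\lambda',\m')$ are also given by \eqref{eq:shift}, with two exceptions.
\begin{itemize}
\item The entries $(b_j,1)$ with $j\ge1$ remain $0$. They do not occur in \eqref{eq:q}.
\item The entries $\nu=0,1$ of $\tilde\lambda_{b_0}$ are $(1,1-a+2\sigma)$, whereas \eqref{eq:shift} gives $(1+\sigma,1-a+\sigma)$. These pairs are equal if $\sigma=0$ and are interchanged if $\sigma=a$. The same holds for $\tilde\mu_{b_0}$. This affects only the dropped condition.
\end{itemize}
Finally, $T$ raises the order by $\sigma'-\sigma$ and preserves the leading coefficient. This agrees with \eqref{eq:lead}, since $n$ and $\tau_j(\mu)-\tau_j(\lambda)$ both increase by $\sigma'-\sigma$. So $T$ maps $\cP^\alpha(\lambda,\m)$ bijectively onto $\cP^\alpha(\lambda',\m')$. All the operations used are polynomial in $\lambda$ and $\sigma$. This completes the proof of Proposition~\ref{prop:red}.\qed

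\section{Existence of operators}\label{sec:exist}
\subsection{Fundamental lemmas}
We determine the coefficients of an operator order by order. In the Fuchsian case this is the method of \cite[Lemma~8.2 and Theorem~8.6]{O1}.

Let $\m$ be a tuple or zero. Let $I_j(\lambda,\m)$ be the set of operators in $\C((z))[\theta]$, of any order, that satisfy the conditions of Definition~\ref{def:R} at all $b\in B_j$. After a permutation of the entries, these conditions are of the form $J$. So they are stable under $A$ and transform by \eqref{eq:J2}. Put
\[
 v_j(\m)=\max\{w_y(\m)\,;\,y\text{ is a position at }c_j\}.
\]
A tuple $\e$ of order $1$ selects one position $y_j$ at each point. It satisfies $(\e|\e)=2$ and $(\m|\e)=\sum_jw_{y_j}(\m)$. An inequality between tuples is meant entrywise.

\begin{lem}\label{lem:div}
Let $\e\le\m$ be a tuple of order $1$, and let $y=(b,\nu)$ be its position at $c_j$. Put $D=f\cdot(\p-\omega)$, where $\omega=\frac d{dx}\log(e^{\varphi_b}z^{\lambda_y})$.

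{\rm i)} $z^{v_j(\m)}\C[[z]]+I_j(\lambda*\e,\m-\e)D\subset I_j(\lambda,\m)$.

{\rm ii)} Equality holds if $w_y(\m)=v_j(\m)$.

{\rm iii)} Every position $y'$ at $c_j$ with $w_{y'}(\m)=v_j(\m)$ has $m_{y'}>0$.
\end{lem}
\begin{proof}
i) A function of order at least $v_j(\m)$ involves only indices $\ell\ge0$ for which $h_{b',\ell}=1$. So it lies in $I_j(\lambda,\m)$.

At a branch $b'\ne b$, the twist of $D$ is $z^{N_{b'}(\e)}$ times a unit of $A$. Hence $P'D$ satisfies the condition for $(\lambda,\m)$ at $b'$ if and only if $P'$ satisfies the condition for $(\lambda*\e,\m-\e)$.

At $b$, the twist of $D$ is $u\,z^{N_b(\e)}(\theta-\lambda_y)$ with $u\in\C[[z]]^\times$. Write the twist of $P'uz^{N_b(\e)}$ as $\sum_\ell z^{N_b(\m)+\ell}p'_\ell(\theta)$. The condition on $P'$ says that $p'_\ell=0$ for $\ell<0$ and that $h'_\ell$ divides $p'_\ell$, where
\[
 h'_\ell=h_{b,\ell}/(t-\lambda_y)\quad(\ell<m_y),\qquad h'_\ell=h_{b,\ell}\quad(\ell\ge m_y).
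\]
The polynomials of $P'D$ are $p'_\ell\cdot(t-\lambda_y)$. So the condition on $P'$ implies that on $P'D$. The converse holds if $m_y$ is the largest entry of its branch, since then $h_{b,\ell}=1$ for $\ell\ge m_y$.

ii) Let $P\in I_j(\lambda,\m)$, and write $P=P'D+g(z)$. Applying $P$ to $e^{\varphi_b}z^{\lambda_y}$ gives $g=\sum_kz^kp_{b,k}(\lambda_y)$. This has order at least $w_y(\m)=v_j(\m)$. So $P'D\in I_j(\lambda,\m)$, and the converse just noted applies.

iii) If $m_{y'}=0$, the whole branch $b'$ of $y'$ has zero entries. Let $b''$ be a branch with $m_{b''}>0$ that is nearest to $b'$. The ultrametric inequality gives $N_{b''}(\m)\ge N_{b'}(\m)$. So some position of $b''$ has a larger value of $w$ than $y'$, a contradiction.
\end{proof}

Let $\m$ be a tuple of order $n$, and put $\m_0=\m$. For $k=1,\dots,n$ choose a tuple $\e_k$ of order $1$ whose position at each $c_j$ attains $v_j(\m_{k-1})$, and put $\m_k=\m_{k-1}-\e_k$. By Lemma~\ref{lem:div} iii) the entries stay non-negative. Put
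\[
 d_k=\sum_jv_j(\m_k)=(\m_k|\e_{k+1})\qquad(0\le k<n).
\]
Then $(\m_k|\m_k)-(\m_{k+1}|\m_{k+1})=2d_k-2$ and $d_{n-1}=2$, so
\begin{equation}\label{eq:sumd}
 \sum_{k=0}^{n-2}(1-d_k)=\Pidx\m.
\end{equation}

Put $\lambda^{(k)}=\lambda*(\m-\m_k)$. Let $D_{j,k}=f\cdot(\p-\omega_{j,k})$ be the operator of Lemma~\ref{lem:div} for $\lambda^{(k-1)}$ and $\e_k$. Repeated use of that lemma shows that
\begin{equation}\label{eq:stair}
 \sum_{k=0}^ng_k(z)D_{j,k}\cdots D_{j,1}\in I_j(\lambda,\m)\iff g_k\in z^{v_j(\m_k)}\C[[z]]\quad(0\le k\le n).
\end{equation}

Let $\cV_k$ be the sheaf on $\mathbb P^1$ of rational operators of order at most $k$ that are regular outside the $c_j$ and lie in $I_j(\lambda,\m)$ at $c_j$. By \eqref{eq:stair}, we have $\cV_k/\cV_{k-1}\simeq\mathcal O(-d_k)$ for $k<n$, and $\cV_n/\cV_{n-1}\simeq\mathcal O$ is generated by $f^n\p^n$. The set $\cR(\lambda,\m)$ consists of the global lifts of this generator to $\cV_n$.

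\begin{lem}\label{lem:Fuchs}
The generator $f^n\p^n$ lifts to a global section of $\cV_n/\cV_{n-2}$ if and only if $F(\lambda,\m)=0$. In particular, the Fuchs relation holds if $\cR(\lambda,\m)\ne\emptyset$.
\end{lem}
\begin{proof}
Put $\omega_j=\sum_k\omega_{j,k}$. Modulo operators of order $n-2$ we have
\[
 D_{j,n}\cdots D_{j,1}\equiv f^n\Bigl(\p^n+\bigl(\tbinom n2f'/f-\omega_j\bigr)\p^{n-1}\Bigr).
\]
We also have $v_j(\m_{n-1})=1-\delta_{j,0}(p-1)$. By \eqref{eq:stair}, a lift is therefore the same as a rational form $\omega\,dx$, regular outside the $c_j$, such that $(\omega-\omega_j)dx$ is regular at each $c_j$. Such a form exists if and only if the residues of the $\omega_j\,dx$ add up to zero. By \eqref{eq:cocycle} their sum is $-\sum_kF(\lambda^{(k-1)},\e_k)=-F(\lambda,\m)$.
\end{proof}

\begin{lem}\label{lem:round}
Let $\m\in K$ and $0\le k\le n-2$, and put $s=(n-k-1)/n$. Then $d_k\le2$. If $d_k=2$, then $(\m|\m)=0$ and $s\m\in L$.
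\end{lem}
\begin{proof}
Let $\bu\le\m$ be any tuple of order $n-k$, and split $\m-\bu$ into $k$ tuples of order $1$. By Lemma~\ref{lem:div} i), the set $I_j(\lambda,\m)$ contains an operator with leading term $z^{v_j(\bu)}f^k\p^k$. Hence \eqref{eq:stair} gives $v_j(\m_k)\le v_j(\bu)$. We now choose $\bu$, separately at each point.

Fix $j$ and a position $y_0$ at $c_j$ with $m_{y_0}>0$. Let $q$ be the diameter of $B_j$. For $0\le i<q$, let $X_i(b)$ be the set of positions of the branches $b'$ with $\kappa(b,b')\le i$. Write $m(X)=\sum_{y\in X}m_y$. For $y=(b,\nu)$ we have
\begin{equation}\label{eq:wtree}
 w_y(\bu)=u_y+\sum_{i=0}^{q-1}u\bigl(X_i(b)\bigr)-\bigl(q+\delta_{j,0}(p-1)\bigr)\ord\bu.
\end{equation}
The singletons, the sets $X_i(b)$ and the set of all positions at $c_j$ form a tree under inclusion. For a set $X$ in this tree put
\[
 c(X)=\lfloor s\,m(X)\rfloor+1\quad(y_0\in X),\qquad c(X)=\lceil s\,m(X)\rceil\quad(y_0\notin X).
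\]
Since $0<s<1$, we have $c(X)\le m(X)$. The value at the top of the tree is $n-k$, and the value at a set that is not a singleton is at most the sum of the values at its children. So we can distribute $n-k$ from the top down, and obtain entries $0\le u_y\le m_y$ with $u(X)\le c(X)$ for all $X$.

Thus $u(X)\le s\,m(X)+1$. For $X=\{y\}$ this is strict unless $y=y_0$ and $sm_{y_0}\in\Z$. Since $\ord\bu=sn+1$, formula \eqref{eq:wtree} gives $w_y(\bu)\le sw_y(\m)+1-\delta_{j,0}(p-1)$. Hence
\[
 v_j(\m_k)\le s\,v_j(\m)+1-\delta_{j,0}(p-1).
\]
Equality here forces $w_{y_0}(\m)=v_j(\m)$ and $sm_{y_0}\in\Z$, for every admissible choice of $y_0$.

Summing over $j$ gives $d_k\le sd_0+2$. Since $\m$ is monotone, $d_0$ is the maximum of the numbers $(\m|\alpha_{\mathbf b})$, so $d_0\le0$. If $d_k=2$, then $d_0=0$ and equality holds at every point. In that case $s\m\in L$ and $(\m|\m)=\sum_yw_y(\m)m_y=nd_0=0$.
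\end{proof}

\subsection{Existence theorem}
\begin{thm}\label{thm:fund}
If $\m\in K$ and $\lambda\in H_\m$, then $\cR(\lambda,\m)$ is non-empty and has dimension $\Ridx\m$.
\end{thm}
\begin{proof}
Suppose first that $\m$ is reduced. Lemma~\ref{lem:round} gives $d_k\le1$ for $k\le n-2$, so $H^1(\cV_{n-2})=0$. Lemma~\ref{lem:Fuchs} then shows that $\cR(\lambda,\m)$ is non-empty. Since $d_{n-1}=2$, its dimension is $h^0(\cV_{n-1})=h^0(\cV_{n-2})$. This equals $\Pidx\m$ by \eqref{eq:sumd}.

Otherwise $\m=g\delta$, where $g\ge2$, $\delta\in K$, $\gcd\delta=1$ and $(\delta|\delta)=0$. By Lemma~\ref{lem:round}, at most $g-1$ of the numbers $d_0,\dots,d_{n-2}$ equal $2$, and the others are at most $1$. So \eqref{eq:sumd} gives $h^0(\cV_{n-1})\le g$.

The Fuchs relation says $\langle\lambda,\delta\rangle=0$. Hence each $\cR(\lambda*i\delta,\delta)$ with $0\le i<g$ is a line. By \eqref{eq:prod} and \eqref{eq:RP}, products of points of these lines lie in $\cR(\lambda,\m)$. Pass to the projectivizations of the linear spans. The ring of operators has no zero divisors, so multiplication defines a morphism
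\begin{equation}\label{eq:Phi}
 \Phi:(\mathbb P^1)^g\to\mathbb P\bigl(\operatorname{span}\cR(\lambda,\m)\bigr).
\end{equation}
The bundle $\Phi^*\mathcal O(1)=\mathcal O(1,\dots,1)$ is ample, so $\Phi$ is finite. Therefore $\dim\cR(\lambda,\m)\ge g$.
\end{proof}

\subsection{Universal model}
For $\m\in\Dre\cup\Dim$ choose a sequence $\m^0=\m,\m^1,\dots,\m^T$, stopping at the first member that lies in $K\cup\Pi$, such that
\[
 \m^t=s_{\alpha_t}\m^{t-1},\qquad\alpha_t\in\Pi,\qquad(\m^{t-1}|\alpha_t)>0.
\]
Such a sequence exists because the height decreases. Put
\[
 \gamma_t=s_{\alpha_1}\cdots s_{\alpha_{t-1}}\alpha_t,\qquad\Delta(\m)=\{\gamma_1,\dots,\gamma_T\}.
\]
For $\m=a\gamma$ with $\gamma\in\Dre$, we use $a$ times a sequence for $\gamma$. No $\gamma_t$ is proportional to $\m$. In the Fuchsian case, the sequence of \cite[Definition~9.8]{O1} gives the set $\Delta(\m)$ defined there.

Put $\lambda^0=\lambda$ and $\lambda^t=\lambda^{t-1}*\langle\lambda^{t-1},\alpha_t\rangle\alpha_t$. By \eqref{eq:cocycle} we have $F(\lambda^t,\m^t)=F(\lambda,\m)$. The values of $(\lambda^{t-1},\m^{t-1})$ at $\alpha_t$ are $\langle\lambda,\gamma_t\rangle$ and $\langle\lambda,\gamma_t\rangle-(\m|\gamma_t)$, and those of $(\lambda^t,\m^t)$ are their negatives. So Proposition~\ref{prop:red} gives injections
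\begin{equation}\label{eq:inj}
 \cP(\lambda^T,\m^T)\hookrightarrow\cdots\hookrightarrow\cP(\lambda^1,\m^1)\hookrightarrow\cP(\lambda,\m),
\end{equation}
and all of them are bijective if \eqref{eq:cond} holds.

\begin{thm}\label{thm:univ}
Let $\m\in\overline\Delta_+$ and $N=\Ridx\m$.

{\rm i)} For every $\lambda\in H_\m$, the space $\cP(\lambda,\m)$ is non-empty and has dimension at least $N$.

{\rm ii)} Suppose that $\m$ is a monotone tuple. There are operators $P_0(\lambda),\dots,P_N(\lambda)$, polynomial in $\lambda$, such that for every $\lambda\in H_\m$ the set
\[
 \cU(\lambda,\m)=\{P_0(\lambda)+g_1P_1(\lambda)+\cdots+g_NP_N(\lambda)\,;\,g\in\C^N\}
\]
is an $N$-dimensional affine subspace of $\cR(\lambda,\m)$. It equals $\cR(\lambda,\m)$ if \eqref{eq:cond} holds.
\end{thm}
\begin{proof}
Suppose $\m\in K$. The linear span of $\cR(\lambda,\m)$ is the solution space of a finite linear system whose coefficients are polynomial in $\lambda$. By Theorem~\ref{thm:fund} its dimension is $N+1$ everywhere on $H_\m$. So these spans form a vector bundle on the affine space $H_\m$, and the leading coefficient maps it onto the trivial line bundle. This surjection splits, and its kernel is free by the Quillen--Suslin theorem. We obtain $P_0,\dots,P_N$.

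Suppose $\m=a\alpha$ with $\alpha\in\Pi$. The Fuchs relation says that the values at $\alpha$ are $a$ and $-a$. Proposition~\ref{prop:red} identifies $\cP(\lambda,\m)$ with $\cP(\lambda,0)=\{1\}$, polynomially in $\lambda$.

In general we transport one of these two families by \eqref{eq:inj}, and use \eqref{eq:RP} for ii).
\end{proof}

Condition \eqref{eq:cond} removes only finitely many hyperplanes from $H_\m$. So $\cU(\lambda,\m)$ is determined by continuity and does not depend on any choice. We call it the \textsl{universal model}.

In the Fuchsian case, Oshima's universal operator takes its values in $\cU(\lambda,\m)$, again by continuity. His $N$ accessory parameters can be taken among the coefficients of the operator \cite[\S1]{O1}. So these values form a closed subset of dimension $N$, and they fill $\cU(\lambda,\m)$.

For a tuple that is not monotone, we define $\cU(\lambda,\m)$ by permuting the entries. For $\m\in\overline\Delta_+\cup\{0\}$ of order $0$, we put $\cU(\lambda,\m)=\{1\}$. In every case $\cU(\lambda,\m)\subset\cP(\lambda,\m)$ when the Fuchs relation holds, by \eqref{eq:RP} and Theorem~\ref{thm:univ}.

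\section{Special parameters}\label{sec:special}
\subsection{Linkage}
\begin{defn}[linkage]
A \textsl{linkage} of $(\lambda,\m)$ is a decomposition \eqref{eq:link} with $k\ge0$, $a_i\in\Z_{>0}$, $\gamma_i\in\Dre$ and $\beta\in\Dim\cup\{0\}$. We put $\xi_i=a_1\gamma_1+\cdots+a_i\gamma_i$.
\end{defn}
A given $\m$ has only finitely many decompositions of this shape, since the heights of the summands are positive.

\begin{thm}\label{thm:main}
Let $\m$ be any monotone tuple, and let $\lambda$ be arbitrary.

{\rm i)} $\cR(\lambda,\m)\ne\emptyset$ if and only if $F(\lambda,\m)=0$ and $(\lambda,\m)$ has a linkage.

{\rm ii)} In this case $\dim\cR(\lambda,\m)$ is the maximum of $\Ridx\beta$ over all linkages.

{\rm iii)} For every linkage attaining the maximum,
\begin{equation}\label{eq:factor}
 \cR(\lambda,\m)=\cU(\lambda*\xi_k,\beta)\cdot P_k\cdots P_1,
\end{equation}
where $P_i$ is the unique element of $\cU(\lambda*\xi_{i-1},a_i\gamma_i)$.
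\end{thm}
\begin{proof}
By Lemma~\ref{lem:Fuchs} we may assume $F(\lambda,\m)=0$. For a linkage we have $\langle\lambda*\xi_{i-1},\gamma_i\rangle=a_i$, so $F(\lambda*\xi_{i-1},a_i\gamma_i)=0$. Then $F(\lambda*\xi_k,\beta)=0$ by \eqref{eq:cocycle}. The right-hand side of \eqref{eq:factor} is thus an affine space of dimension $\Ridx\beta$. It lies in $\cR(\lambda,\m)$ by \eqref{eq:prod} and \eqref{eq:RP}. It therefore suffices to find, when $\cR(\lambda,\m)$ is non-empty, a linkage with $\Ridx\beta\ge\dim\cR(\lambda,\m)$.

\smallskip
\textsl{An order on $L\otimes\C$.} For $\xi\in L\otimes\C$ and $\gamma\in\Dre$ put
\[
 [\xi,\gamma]=\langle\lambda*\xi,\gamma\rangle,\qquad s_\gamma\cdot\xi=\xi+[\xi,\gamma]\gamma.
\]
By \eqref{eq:cocycle},
\begin{equation}\label{eq:dot}
\begin{gathered}{}
 [s_\gamma\cdot\xi,\gamma']=[\xi,s_\gamma\gamma'],\qquad s_\gamma\cdot\eta-s_\gamma\cdot\xi=s_\gamma(\eta-\xi),\\
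 F(\lambda,s_\gamma\cdot\xi)=F(\lambda,\xi).
\end{gathered}
\end{equation}
Call $\xi\to s_\gamma\cdot\xi$ a \textsl{step along} $\gamma$ if $[\xi,\gamma]\in\Z_{>0}$. Write $\xi\preceq\xi'$ if a possibly empty sequence of steps leads from $\xi$ to $\xi'$. A linkage is then a sequence of steps from $0$ to some $\xi$ with $\m-\xi\in\Dim\cup\{0\}$.

Let $\alpha\in\Pi$ and $s=s_\alpha$. By \eqref{eq:dot}, $s$ carries a step along $\gamma\ne\alpha$ to a step along $s\gamma\in\Dre$. If $[\xi,\alpha]\in\Z$, write $\{\xi,s\cdot\xi\}=\{\xi^+,\xi^-\}$ with $\pm[\xi^\pm,\alpha]\ge0$. Then $\xi^+\preceq\xi^-$. As for the Bruhat order, we have the lifting property
\begin{equation}\label{eq:lift}
 \xi\preceq\xi'\ \Longrightarrow\ \xi^+\preceq\xi'^+\text{ and }\xi^-\preceq\xi'^-.
\end{equation}
It is enough to check this for one step. A step along $\alpha$ does not change $\xi^\pm$. For any other step we have both $\xi\preceq\xi'$ and $s\cdot\xi\preceq s\cdot\xi'$. So $\xi^+$ precedes both $\xi'$ and $s\cdot\xi'$, and both $\xi$ and $s\cdot\xi$ precede $\xi'^-$. This proves \eqref{eq:lift}.

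\smallskip
\textsl{The induction.} For $\eta-\xi\in L$ write $\cP[\xi,\eta]=\cP(\lambda*\xi,\eta-\xi)$. We prove the following claim, whose case $\xi=0$, $\eta=\m$ is what we need.

\emph{If $F(\lambda,\xi)=F(\lambda,\eta)$ and $\cP[\xi,\eta]\ne\emptyset$, then there is $\xi'\succeq\xi$ such that $\eta-\xi'\in\Dim\cup\{0\}$ and $\Ridx(\eta-\xi')\ge\dim\cP[\xi,\eta]$.}

By Lemma~\ref{lem:eff} we have $\eta-\xi\in L_+$, and we use induction on its height. If $\eta-\xi\in K\cup\{0\}$, take $\xi'=\xi$ and use Theorem~\ref{thm:fund}. Otherwise choose $\alpha\in\Pi$ with $(\eta-\xi|\alpha)>0$. Put $s=s_\alpha$, $a=[\xi,\alpha]$ and $a'=[\eta,\alpha]$, so that $a-a'\in\Z_{>0}$.

Suppose that $a\in\Z$ and $a>0\ge a'$. Proposition~\ref{prop:red} gives $\cP[\xi,\eta]\simeq\cP[s\cdot\xi,\eta]$. The height has decreased and $\xi\preceq s\cdot\xi$, so the induction hypothesis proves the claim.

In all other cases Proposition~\ref{prop:red} gives $\cP[\xi,\eta]\simeq\cP[s\cdot\xi,s\cdot\eta]$, and again the height has decreased. So there is $\zeta\succeq s\cdot\xi$ such that $\beta=s\cdot\eta-\zeta$ lies in $\Dim\cup\{0\}$ and $\Ridx\beta\ge\dim\cP[\xi,\eta]$.

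If $a\notin\Z$, no step from $s\cdot\xi$ to $\zeta$ is along $\alpha$. Hence $\xi\preceq s\cdot\zeta$. We take $\xi'=s\cdot\zeta$, for which $\eta-\xi'=s\beta$.

There remain the integral cases $a>a'>0$ and $0\ge a>a'$. Put $\varepsilon=+$ in the first and $\varepsilon=-$ in the second. Then $\xi=(s\cdot\xi)^\varepsilon$ and $\eta=(s\cdot\eta)^\varepsilon$. Take $\xi'=\zeta^\varepsilon$, so that $\xi\preceq\xi'$ by \eqref{eq:lift}. Put $u=[\zeta,\alpha]$ and $v=[s\cdot\eta,\alpha]$, so that $(\beta|\alpha)=u-v$.

If $uv\ge0$, then $\eta-\xi'$ is $\beta$ or $s\beta$. If $uv<0$, then $\beta\ne0$ and $\eta-\xi'=\beta-t\alpha$ with $t=u$ or $t=-v$. This $t$ lies strictly between $0$ and $(\beta|\alpha)$. By Lemma~\ref{lem:string} we get $\eta-\xi'\in\Dim$ and $\Ridx(\eta-\xi')\ge\Ridx\beta$. The claim follows.
\end{proof}

In particular, existence and dimension do not depend on the points $c_j$, and they depend on the $\varphi_b$ only through $\kappa$.

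\begin{cor}
Let $\m$ be a monotone tuple.

{\rm i)} The set of $\lambda$ with $\cR(\lambda,\m)\ne\emptyset$ is a finite union of affine subspaces of $H_\m$. It equals $H_\m$ if and only if $\m\in\overline\Delta_+$.

{\rm ii)} In the Fuchsian case, let $\Lambda$ be a weight of the Kac--Moody algebra of $\Pi$ with $(\Lambda+\rho|\alpha)=\langle\lambda,\alpha\rangle$ for all $\alpha\in\Pi$. Then $\cR(\lambda,\m)\ne\emptyset$ if and only if the simple module of highest weight $\Lambda-\m$ is a subquotient of the Verma module $M(\Lambda)$.
\end{cor}
\begin{proof}
i) Each of the finitely many decompositions imposes affine conditions on $\lambda$. Suppose that those of one decomposition hold on all of $H_\m$. If $k=0$, then $\m\in\Dim$. Otherwise $\langle\lambda,\gamma_1\rangle=a_1$ on $H_\m$, which forces $\m=a_1\gamma_1$. The converse is Theorem~\ref{thm:univ}.

ii) By \cite[Theorem~2]{KK}, the subquotient occurs if and only if $\m=\sum_in_i\beta_i$ with positive roots $\beta_i$ and positive integers $n_i$ such that
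\[
 2\Bigl(\Lambda+\rho-\sum_{l<i}n_l\beta_l\Bigm|\beta_i\Bigr)=n_i(\beta_i|\beta_i)\qquad\text{for all }i.
\]
These equations say that $F(\lambda*\sum_{l<i}n_l\beta_l,\,n_i\beta_i)=0$. A linkage together with the Fuchs relation is such a decomposition. Conversely, such a decomposition gives an operator by Theorem~\ref{thm:univ} i) and \eqref{eq:prod}.
\end{proof}

\subsection{Operators outside the universal model}
\begin{thm}\label{thm:complete}
Let $\m\in\overline\Delta_+$ be a reduced monotone tuple.

{\rm i)} For $\lambda\in H_\m$ we have $\cR(\lambda,\m)=\cU(\lambda,\m)$ if and only if \eqref{eq:cond} holds. If $\gamma\in\Delta(\m)$ violates \eqref{eq:cond} and $a=\langle\lambda,\gamma\rangle$, then
\[
 \dim\cR(\lambda,\m)\ge\Ridx\m+a\bigl((\m|\gamma)-a\bigr).
\]

{\rm ii)} An operator outside the universal model exists for some $\lambda$ if and only if $(\m|\gamma)\ge2$ for some $\gamma\in\Delta(\m)$. In the Fuchsian case this holds exactly when $\m$ is neither fundamental nor simply reducible in the sense of \cite[Definition~8.14]{O1}.
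\end{thm}
\begin{proof}
i) Sufficiency is part of Theorem~\ref{thm:univ}. Suppose that $\gamma=\gamma_t$ violates \eqref{eq:cond}, and put $d=(\m|\gamma)$. The values of $(\lambda^{t-1},\m^{t-1})$ at $\alpha_t$ are $a>0$ and $a-d<0$. Proposition~\ref{prop:red} and \eqref{eq:inj} give
\[
 \cP(\lambda^t,\m^{t-1}-a\alpha_t)\simeq\cP(\lambda^{t-1},\m^{t-1})\hookrightarrow\cR(\lambda,\m).
\]
The pair on the left satisfies the Fuchs relation, and its type lies in $\Dim$ by Lemma~\ref{lem:string}. By that lemma and Theorem~\ref{thm:univ} i), its dimension is at least $\Pidx\m+a(d-a)$. Finally $\Pidx\m=\Ridx\m$, because $\m$ is reduced.

ii) No $\gamma\in\Delta(\m)$ is proportional to $\m$, so we can find $\lambda\in H_\m$ with $\langle\lambda,\gamma\rangle=1$. The first assertion therefore follows from i). The set $\Delta(\m)$ is empty for a fundamental tuple. By \cite[Proposition~8.16 iv)]{O1}, a non-fundamental tuple is simply reducible exactly when $(\m|\gamma)=1$ for all $\gamma\in\Delta(\m)$.
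\end{proof}

\subsection{Irreducible operators}
An operator of positive order is \textsl{irreducible} if it is not a product of two operators of positive order in $\C(x)[\p]$.

\begin{lem}\label{lem:nonred}
If the tuple $\m\in\overline\Delta_+$ is not reduced, then every $P\in\cU(\lambda,\m)$ is reducible, for every $\lambda\in H_\m$.
\end{lem}
\begin{proof}
We may assume that $\m$ is monotone. Suppose $\m=g\delta$ with $(\delta|\delta)=0$ and $g=\gcd\m\ge2$. Products of points of the lines $\cU(\lambda*i\delta,\delta)$ lie in $\cR(\lambda,\m)$. So they lie in $\cU(\lambda,\m)$ for generic $\lambda$, and then for all $\lambda$ by continuity. As in \eqref{eq:Phi}, we obtain a finite morphism from $(\mathbb P^1)^g$ to $\mathbb P(\operatorname{span}\cU(\lambda,\m))=\mathbb P^g$. It is surjective, so $P$ is a product of $g$ operators of order $\ord\delta$.

Otherwise $\m=a\gamma$ with $\gamma\in\Dre$ and $a\ge2$, so $(\m|\m)\ge8$. Let $M$ be the connection defined by $P$, and let $\widehat M_j$ be its formal completion at $c_j$. If $M$ is irreducible, its index of rigidity satisfies
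\begin{equation}\label{eq:rig}
 (1-p)n^2-\sum_j\operatorname{irr}_{c_j}(\End M)+\sum_j\dim\End(\widehat M_j)\le2;
\end{equation}
see \cite{BE} or \cite{A}. Here $\operatorname{irr}$ is the irregularity, and $\End(\widehat M_j)$ is the space of horizontal endomorphisms. By Lemma~\ref{lem:eff}, the irregularity at $c_j$ is $\sum_{b,b'\in B_j}\kappa(b,b')m_bm_{b'}$.

The regular part of $e^{-\varphi_b}Pe^{\varphi_b}$ is given by a regular singular right factor $P_b$ of order $m_b$ \cite[Chapter~3]{PS}. By the degree statement of Lemma~\ref{lem:eff}, the cofactor is a power of $z$ times a unit of $A$. So $P_b$ has the generalized exponents $(\lambda_{b,\nu},m_{b,\nu})_\nu$ in the Fuchsian sense. The centralizer of its monodromy therefore has dimension at least $\sum_\nu m_{b,\nu}^2$, as in the proof of \cite[Lemma~7.3]{O1}. Thus the left-hand side of \eqref{eq:rig} is at least $(\m|\m)$, a contradiction.
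\end{proof}

\begin{thm}\label{thm:irr}
Let $\m$ be a monotone tuple, and suppose that $\cR(\lambda,\m)$ contains an irreducible operator. Then $\m$ lies in $\overline\Delta_+$ and is reduced, \eqref{eq:cond} holds, and $\cR(\lambda,\m)=\cU(\lambda,\m)$. In the Fuchsian case $\m$ is irreducibly realizable.
\end{thm}
\begin{proof}
Factor the irreducible operator by \eqref{eq:factor}. Exactly one factor has positive order. Let $\eta$ be its type, which is reduced by Lemma~\ref{lem:nonred}. The elements of $\Dim$ have positive order, so either $\eta=\beta$, or $\beta=0$ and $\eta\in\Dre$. In both cases $\dim\cR(\lambda,\m)=\Pidx\eta$.

The difference $\zeta=\m-\eta$ lies in $L_+$ and has order $0$, so it is a sum of leg roots. The form is positive definite on the span of the leg roots, and $(\m|\alpha)\le0$ for every leg root $\alpha$.

Suppose $\zeta\ne0$. Some leg root $\alpha$ occurring in $\zeta$ has $(\zeta|\alpha)>0$, and then $(\eta|\alpha)<0$. So $\eta+\alpha\in\Dre\cup\Dim$, either because it equals $s_\alpha\eta$ or by Lemma~\ref{lem:string}. Repeating this argument, we find that $\m\in\Dre\cup\Dim$. Theorem~\ref{thm:univ} now gives
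\[
 \dim\cR(\lambda,\m)\ge\Pidx\m=\Pidx\eta-(\m|\zeta)+\tfrac12(\zeta|\zeta)>\Pidx\eta,
\]
a contradiction.

Hence $\m=\eta$ and $\dim\cR(\lambda,\m)=\Ridx\m$, so $\cR(\lambda,\m)=\cU(\lambda,\m)$. Condition \eqref{eq:cond} follows from Theorem~\ref{thm:complete}. The last assertion follows from \cite[Theorem~8.13 iii)]{O1}, quoted in (a) of the introduction.
\end{proof}

\section{Examples}\label{sec:ex}
We assume the Fuchs relation throughout this section.

\begin{exmp}[Jordan--Pochhammer]
Let $p=n\ge3$, and let $\m$ be the Fuchsian type with the partition $(n-1,1)$ at each point. Then $(\m|\alpha_0)=n-1$, and $(\m|\gamma)=1$ for the other $\gamma\in\Delta(\m)$. Put $a=1-\sum_j\lambda_{j,1}$. The scheme determines the operator unless $a\in\{1,\dots,n-2\}$.

For these values, Proposition~\ref{prop:red} replaces the partition by $(c,1)$ with $c=\min\{a,n-1-a\}$. The new type lies in $K$, and we get
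\[
 \dim\cR(\lambda,\m)=a(n-1-a).
\]
So the bound in Theorem~\ref{thm:complete} is attained. The case $n=3$ is \cite[Example~7.5]{O1}.
\end{exmp}

\begin{exmp}[an irregular singularity]
Let $p=0$, and take two branches with $\varphi_b=0$, $\varphi_{b'}=x^3/3$ and $n_b=n_{b'}=1$. The type $\m=2\alpha_b+\alpha_{b'}$ is a real root with $(\m|\alpha_b)=2$. Writing $\lambda$ for the exponent at $b$, we have $\langle\lambda,\alpha_b\rangle=1-\lambda$. A direct calculation shows that the operators with this scheme are
\[
 \p^3-x^2\p^2-2(\lambda+1)x\p-\lambda(\lambda+1)+g\,\p\qquad\text{with }\lambda g=0.
\]
For $\lambda=0$ they are the products $(\p^2-x^2\p-2x+g)\,\p$ of a triconfluent Heun operator and $\p$. This is \eqref{eq:factor} for the linkage $\m=\alpha_b+(\alpha_b+\alpha_{b'})$.
\end{exmp}

\begin{exmp}[a type which is not realizable]
The Fuchsian type $22,22,1111$ has norm $4$, so it does not lie in $\overline\Delta_+$. It is the sum of the orthogonal real roots $\gamma_1=11,11,1100$ and $\gamma_2=11,11,0011$. So an operator exists whenever $\langle\lambda,\gamma_1\rangle=1$.
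\end{exmp}

\begin{exmp}[a type which is not reduced]
The Fuchsian type $\m=42,42,42,222$ has norm $0$ and $(\m|\alpha_0)=2$. If $\langle\lambda,\alpha_0\rangle=1$, then \eqref{eq:cond} fails, and Proposition~\ref{prop:red} leads to $32,32,32,122$. This reduces to $22,22,22,211\in K$ by steps with $(\m^{t-1}|\alpha_t)=1$. Hence $\dim\cR(\lambda,\m)=2=\Ridx\m$. So Theorem~\ref{thm:complete} i) does not extend to types that are not reduced. Theorem~\ref{thm:main} still applies to them.
\end{exmp}

\section{Further problems}
\subsection{Ramified singularities}
We have not treated ramified exponential factors. The proofs in \S\ref{sec:exist} split a type into tuples of order $1$, which is impossible in that case. The algorithm of \cite{R1} suggests that Theorem~\ref{thm:main} has a ramified analogue, with Laplace transformations added to the reflections.

\subsection{Confluences}
Our universal operator is polynomial in the exponents, for fixed $c_j$ and $\varphi_b$. We have not proved that it extends to a versal unfolding in the sense of \cite{O2}.

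\end{document}
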